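# A SHORT PROOF THAT TRIANGULATED SOLID TORI HAVE SHORT CORE CURVES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Normal surface theory supplies a standard position for the meridian disc of a triangulated solid torus, and Haken's algorithm for detecting the unknot [1] rests on this. The position can be very inefficient: for some triangulations, the size of every normal meridian disc is exponential in the number of tetrahedra [5, Theorem 6.1]. Lackenby [5] discovered that the core curve $\{\ast\}\times S^1\subset D^2\times S^1$ behaves far better, in that it always has a position of linear size. In this paper, we give a short proof of his theorem, with a smaller constant.

We keep the conventions of [5]. A *triangulation* of a 3-manifold is a finite set of tetrahedra, with affine pairings of some of their faces, whose quotient is the manifold. It need not be a simplicial complex. Straightness of arcs refers to the affine structure on the faces. A simple closed curve in a solid torus $M$, possibly meeting $\partial M$, is a *pre-core curve* if it becomes a core curve once a collar is added to $\partial M$.

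**Theorem 1.1.** *For any triangulation $T$ of a solid torus $M$, there is a pre-core curve $C$ in the 2-skeleton of $T$ that misses the vertices, has finite intersection with the edges, and meets the interior of each face in at most $5$ straight arcs. For a face that does not lie in $\partial M$, the number of arcs is at most $2$.*

The main result of [5] is this statement with the bound $10$ for every face. It is applied there to bound the length of a core curve in a Riemannian solid torus. That paper also has variants for curves transverse to the 2-skeleton and for handle structures, which we do not reprove. The version for handle structures has been used to study satellite knots [6], elliptic manifolds [7] and Seifert fibre spaces [2]. We know of no earlier proof of the theorem other than the original one.

We begin as Lackenby does. Cutting $M$ along a normal meridian disc $D$ of least complexity gives a ball, in which the spaces between parallel parts of $D$ form an $I$-bundle. The choice of $D$, the focus on the components of the bundle that reach $\partial M$, the idea of seeking a fixed point, and the exchanges in our Claims 1 and 2 all come from [5]. We prove what we need of these below.

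From that point, the argument in [5] extends these components to a product structure on the whole ball. It adjusts the resulting return map in two stages, applies Brouwer's theorem, and divides into cases according to where the fixed point lies. In the main case, the curve is assembled from three arcs and then homotoped into the 2-skeleton. But in one subcase (Case 3A), the curve is simply drawn on a vertical annulus whose two boundary curves meet in $D$.

Our observation is that such an annulus always exists, provided that it may run along $\partial M$. We find it by the winding number argument familiar from the planar case of Brouwer's theorem, applied only where the return map is already defined. So no return map on the whole disc has to be built or adjusted, and there are no cases. The annulus lies in the 2-skeleton and is made of boundedly many convex polygons in each face. We obtain $C$ by crossing each polygon at most once.

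## 2. Normal discs and the parallelity bundle

A properly embedded surface in $M$ is *normal* if it meets each tetrahedron in disjoint *normal discs*. These are triangles, which cut off one vertex, and squares, which separate two vertices from the other two. Their sides are *normal arcs*, which we take to be straight. Two normal discs in a tetrahedron, or two normal arcs in a face, have the same *type* if they partition its vertices in the same way. Disjoint squares in a tetrahedron have the same type.

We use the following classical consequence of Haken's normalisation procedure [1]; see also [3] and [8, Section 3.3].

**Proposition 2.1.** *Given a meridian disc of $M$ that misses the vertices and is transverse to the edges, there is a normal meridian disc that has no more points than the given one on each edge.*

Indeed, the normalising moves are isotopies, compressions and boundary compressions that add no points on the edges, and after each move some component is again a meridian disc.

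Let $D$ be a normal meridian disc. It is a cell complex, whose cells are its points on the edges, its normal arcs and its normal discs. Cutting $M$ along $D$ gives a 3-ball $X$. The boundary of $X$ consists of two copies $D_0$ and $D_1$ of $D$, and an annulus $A$ coming from $\partial M$. The edges of $T$ are cut into *segments*, the faces into *regions*, and the tetrahedra into *pieces*. Each region is a convex polygon in its face. A region between two normal arcs of the same type is a *rectangle*, and a piece between two normal discs of the same type is a *prism*.

The *parallelity bundle* $\mathcal B\subset X$ (compare [4], [5]) is the union of the prisms, the rectangles, and the segments with both ends on $D$. We fibre it by intervals. Each of these segments is a fibre, and the fibration extends first over the rectangles and then over the prisms. A fibre has its ends in $D_0\cup D_1$, and they come from distinct cells of $D$. Each fibre lies in a single open simplex of $T$, so it either lies in $A$ or misses $A$.

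**Lemma 2.2.** *Let $F$ be a face of a tetrahedron $\Delta$. At most four regions of $F$ are not rectangles. At most one rectangle of $F$ lies in the boundary of a piece of $\Delta$ that is not a prism.*

*Proof.* The first statement holds because $F$ has only three arc types. For the second, the two normal arcs of such a rectangle belong to normal discs of $\Delta$ of different types. Triangles of different types never share an arc type, so one disc is a triangle and the other is a square. The squares of $\Delta$ meet $F$ in arcs of a single type, cutting off a vertex $v$. Among the arcs of this type, those from triangles all lie nearer to $v$ than those from squares. So there is only one place for the rectangle. $\square$

## 3. Proof of the main theorem

Consider all meridian discs that miss the vertices and are transverse to the edges. The *complexity* of such a disc is the pair consisting of its number of points on the edges in $\partial M$ and its number of points on all edges. Choose $D$ to minimise this pair lexicographically. By Proposition 2.1, we may take $D$ to be normal. We use the notation of Section 2.

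**Claim 1.** *Every fibre of $\mathcal B$ in $A$ joins $D_0$ to $D_1$.*

Otherwise, some segment $s$ in $A$ has both ends on the same boundary circle of $A$, and so it cuts off a disc from $A$. Slide $\partial D$ across this disc and slightly past $s$. The new curve has fewer points on the edges, and it still bounds a meridian disc. This contradicts the choice of $D$, and proves the claim.

Let $\mathcal B'$ be the union of the components of $\mathcal B$ that meet $A$. By Claim 1 and continuity, all of its fibres join $D_0$ to $D_1$. Hence $\mathcal B'=P\times[0,1]$ for a subcomplex $P$ of $D$, where $(x,0)$ is the copy of $x$ in $D_0$. Since $\mathcal B'\cap A$ consists of disjoint spanning arcs and strips of $A$, this product structure extends over $A=\partial D\times[0,1]$. Setting $K=P\cup\partial D$, we have

$$\mathcal B'\cup A=K\times[0,1]\subset X .$$

The complex $K$ is connected, because every component of $P$ meets $\partial D$.

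Let $\phi(x)$ be the point of $D$ whose copy in $D_1$ is $(x,1)$. This defines an embedding $\phi\colon K\to D$. It has no fixed point in $P$, and $\phi(x)$ lies in $\partial D$ if and only if $x$ does.

**Claim 2.** *Let $c$ be a simple closed curve in the 1-skeleton of $K$. If $c$ and $\phi(c)$ are disjoint, then they bound disjoint discs in $D$.*

If not, one of the curves lies in the interior of the disc bounded by the other. The inner curve misses $\partial D$, and hence so does the outer one. So $c\subset P$, and $c\times[0,1]$ is an embedded annulus in the interior of $M$ that meets $D$ exactly in $c\cup\phi(c)$. Remove from $D$ the annulus between $c$ and $\phi(c)$, and insert $c\times[0,1]$ in its place. The result is an embedded disc with boundary $\partial D$.

This disc contains the segment $\{v\}\times[0,1]$ for each 0-cell $v$ of $c$. Push the inserted annulus a little off each of these segments, towards the side on which the outer part of $D$ is attached. The disc is now transverse to the edges. It meets them only in 0-cells of $D$, and it avoids the 0-cells of the outer curve. So it has smaller complexity than $D$. This contradiction proves the claim.

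**Claim 3.** *There is a simple closed curve $c$ in the 1-skeleton of $K$ such that*

1. *each 1-cell of $c$ is a side of a normal disc that does not lie in $P$;*
2. *$c\cap\phi(c)\neq\emptyset$.*

Orient $D$, and hence its normal discs $\sigma$. Consider the cellular 1-cycle

$$z=\sum_{\sigma\not\subset P}\partial\sigma\;=\;\partial D-\sum_{\sigma\subset P}\partial\sigma .$$

Like any cycle in a graph, $z$ is a sum of oriented simple closed curves $c_1,\dots,c_n$ made from the 1-cells that occur in $z$. By the first expression for $z$, each $c_i$ satisfies (1). By the second, $z$ lies in $K$ and is homologous in $K$ to $\partial D$. The second expression also shows that every 1-cell of $\partial D$ not in $P$ occurs in $z$. Thus $K=P\cup c_1\cup\dots\cup c_n$.

Suppose that no $c_i$ satisfies (2). Then $\phi$ has no fixed point in $K$. Identify $D$ with the unit disc in $\mathbb R^2$, and define

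$$f\colon K\to\mathbb R^2-\{0\},\qquad f(x)=\phi(x)-x .$$

On $\partial D$, the map $f$ has winding number one, since $t\phi(x)-x$ is non-zero for $0\le t\le 1$ and so gives a homotopy to $x\mapsto -x$.

By Claim 2, $c_i$ and $\phi(c_i)$ bound disjoint discs $E$ and $E'$. The restriction of $f$ to $c_i$ factors through the map $E\times E'\to\mathbb R^2-\{0\}$ given by $(x,x')\mapsto x'-x$. As $E\times E'$ is contractible, $f$ has winding number zero on $c_i$. But $\partial D$ is homologous in $K$ to $c_1+\dots+c_n$. This is a contradiction, and the claim is proved.

Fix such a curve $c$, and let $Q$ be the annulus $c\times[0,1]$ in $X$. This is a union of regions, of two kinds.

- If $e$ is a 1-cell of $c$ in $P$, then $e\times[0,1]$ is a rectangle.
- The rest of $c$ lies in $\partial D-P$. Since $K$ coincides with $\partial D$ near such points, $c$ contains the whole of any component $G$ of $\partial D-P$ that it meets. Now $G\times[0,1]$ is a component of $A-\mathcal B$. So its closure is a union of regions in $\partial M$, none of which is a rectangle.

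In particular, $c$ and $\phi(c)$ are both subcomplexes of $D$, and so they share a 0-cell $y$. Its copies $y_0\in D_0$ and $y_1\in D_1$ lie on opposite boundary circles of $Q$.

Take a shortest sequence $R_1,\dots,R_k$ of regions of $Q$ such that $y_0$ is a corner of $R_1$, $y_1$ is a corner of $R_k$, and each $R_i$ with $i<k$ shares a segment $s_i$ with $R_{i+1}$. By minimality, the regions are distinct, and so are the segments. Join $y_0$, the midpoints of $s_1,\dots,s_{k-1}$, and $y_1$, in this order, by one straight arc in each $R_i$.

None of these arcs runs along a side of its region. When $k>1$, this is because minimality gives $y_0\notin s_1$ and $y_1\notin s_{k-1}$. When $k=1$, it is because a normal arc cannot join $D_0$ to $D_1$, and a segment cannot have both ends at $y$.

The arcs therefore form an embedded arc $\gamma$ that spans $Q$. On regluing $D_0$ to $D_1$, it closes up to a simple closed curve $C$ in the 2-skeleton of $T$. This curve misses the vertices and has finite intersection with the edges. Two more claims complete the proof.

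**Claim 4.** *$C$ is a pre-core curve.*

Add a collar to $M$ to form $M^+$, and extend $D$ across the collar to a meridian disc $D^+$. Cutting $M^+$ along $D^+$ gives a ball $X^+$ containing $X$. We may isotope $\gamma$ within $Q$ to a fibre $\{x\}\times[0,1]$, letting its ends slide in $\partial Q$. Since $K$ is connected, we may then slide this fibre through $K\times[0,1]$ until it lies in $A$.

A fibre of $A$ is parallel, across the collar, to a spanning arc of the annulus $\partial M^+$ cut along $\partial D^+$. Hence $X^+$ has a product structure $D^+\times[0,1]$, whose ends are the two copies of $D^+$, in which $\gamma$ is a fibre. So $M^+$ is the mapping torus of an orientation-preserving homeomorphism of $D^+$ fixing the interior point $y$, and $C$ is the suspension of $y$. By the Alexander trick, this homeomorphism is isotopic to the identity keeping $y$ fixed. Therefore $C$ is a core curve of $M^+$, as claimed.

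**Claim 5.** *$C$ has at most $5$ arcs in each face in $\partial M$, and at most $2$ in every other face.*

Each region of $Q$ contains at most one arc of $C$, so it suffices to count the regions of $Q$ in a face $F$. Those that are not rectangles occur only when $F\subset\partial M$, and by Lemma 2.2 there are at most four of them.

Now let $e\times[0,1]$ be a rectangle of $Q$ in $F$. By (1) of Claim 3, $e$ is a side of a normal disc $\sigma$ not in $P$. Consider the piece that contains the copy of $\sigma$ in $D_0$. It has $e\times[0,1]$ in its boundary. It is not a prism, for then it would belong to $\mathcal B'$, and $\sigma$ would lie in $P$. By Lemma 2.2, each side of $F$ in $M$ accounts for at most one such rectangle.

A face in $\partial M$ has one side, giving at most $4+1=5$ arcs. Any other face has two sides, giving at most $2$ arcs. This proves the claim, and with it Theorem 1.1. $\square$
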